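\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Cp}{\textup{(C$_p$)}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Noise Reinforced Lévy Processes:\\ Optimal Conditions and Limits of Triangular Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

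\begin{document}
\maketitle

\begin{abstract}
In a step reinforced random walk, each step is a copy of a uniformly chosen earlier step with probability $p$, and a fresh sample otherwise. Rosales-Ortiz proved that, for $p<1/2$, the skeleton of a Lévy process $\xi$ and its reinforced version converge, in the product of two Skorokhod spaces, to $\xi$ and a noise reinforced Lévy process $\hat\xi$. For every $p\in(0,1)$ and in every dimension, we give the necessary and sufficient condition for this convergence, which we obtain in the joint Skorokhod topology, and we extend the reinforced Lévy-Itô decomposition to the same range. This settles the critical case, where $1/p$ is the Blumenthal-Getoor index. More generally, we give necessary and sufficient conditions for the tightness and for the convergence of an arbitrary triangular array of step reinforced random walks. The possible limits are exactly the processes $\hat\xi_t+t^pW$, where the independent vector $W$ is zero for $p<1/2$, Gaussian for $p=1/2$, and the sum of a $1/p$-stable vector and an explicit random series for $p>1/2$.
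\end{abstract}

\section{Introduction}

The limit theory of random walks with small steps is complete. For each $n$, let $S^{(n)}$ be a random walk in $\R^d$ whose steps $X^{(n)}_1,X^{(n)}_2,\dots$ are independent copies of a vector $X^{(n)}$ with law $\mu_n$. The possible limits of $(S^{(n)}_{\lfloor nt\rfloor})_{t\ge0}$ are the Lévy processes, explicit conditions on $\mu_n$ decide whether there is convergence, and convergence of the marginals implies convergence in the Skorokhod topology; see \cite{JS,Kallenberg}.

This paper establishes the corresponding theory for step reinforced random walks. Fix a memory parameter $p\in(0,1)$. Let $\epsilon_1=0$ and, for $k\geq 2$, let $\epsilon_k$ be Bernoulli with parameter $p$ and $U_k$ uniform on $\{1,\dots,k-1\}$, all these variables being independent of each other and of the steps. Set
\[
\hat X^{(n)}_k:=\begin{cases}X^{(n)}_k&\text{if }\epsilon_k=0,\\ \hat X^{(n)}_{U_k}&\text{if }\epsilon_k=1,\end{cases}
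\qquad\qquad \hat S^{(n)}_k:=\hat X^{(n)}_1+\dots+\hat X^{(n)}_k .
\]
The basic example is the skeleton $S^{(n)}_k=\xi_{k/n}$ of a Lévy process $\xi$ with drift $a$, Gaussian covariance $Q$ and Lévy measure $\Lambda$. Let $\beta$ be its Blumenthal-Getoor index, with $\beta=2$ if $Q\ne0$. When $p\beta<1$, Bertoin \cite{BertoinNRLP} constructed the noise reinforced Lévy process $\hat\xi$ (abbreviated NRLP) and showed that the finite-dimensional distributions of $\hat S^{(n)}_{\lfloor n\cdot\rfloor}$ converge to those of $\hat\xi$. He also showed that the construction breaks down when $p\beta>1$. For $d=1$ and $p\beta<1$, Rosales-Ortiz \cite{RO} proved that $\hat\xi$ has rcll paths and a Lévy-Itô decomposition, and he coupled it with $\xi$. His limit theorem \cite[Theorem 5.4]{RO} states that
\begin{equation}\label{eq:pair}
\big(S^{(n)}_{\lfloor n\cdot\rfloor},\hat S^{(n)}_{\lfloor n\cdot\rfloor}\big)\Longrightarrow(\xi,\hat\xi)
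\end{equation}
in $D(\R_+,\R)\times D(\R_+,\R)$, provided that $p<1/2$. He explains in \cite[Remark 5.15]{RO} why the argument stops at $1/2$.

Our first result identifies the exact range of validity of these statements. It is given by the condition
\begin{equation}\tag{C$_p$}
\begin{cases}
\text{no restriction}&\text{if }p<1/2,\\[1mm]
Q=0\ \text{ and }\ \int_{|x|\le1}|x|^2\log(1/|x|)\,\Lambda(\dd x)<\infty&\text{if }p=1/2,\\[1mm]
Q=0\ \text{ and }\ \int_{|x|\le1}|x|^{1/p}\,\Lambda(\dd x)<\infty&\text{if }p>1/2.
\end{cases}
\end{equation}
Under \Cp, the process $\hat\xi$ exists and has a reinforced Lévy-Itô decomposition (Theorem \ref{thm:LI}), and \eqref{eq:pair} holds in $D(\R_+,\R^{2d})$, whose topology is finer than the product topology (Theorem \ref{thm:skeleton}). If \Cp\ fails, no centring makes $\hat S^{(n)}_n$ tight. The condition holds whenever $p\beta<1$, and both outcomes occur when $p\beta=1$. For example, if $Q=0$, $1<\alpha<2$ and $\Lambda(\dd x)=|x|^{-1-\alpha}\log^{-\gamma}(1/|x|)\,\dd x$ on $(-1/2,1/2)$, then \eqref{eq:pair} holds at $p=1/\alpha$ if and only if $\gamma>1$.

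Our second result, which is the main one, makes no assumption on the laws $\mu_n$. Theorem \ref{thm:tight} characterises the tightness of the reinforced walks and Theorem \ref{thm:main} characterises their convergence. The limits of the pairs in \eqref{eq:pair} are exactly the processes
\begin{equation}\label{eq:limit}
\big(\xi_t,\ \hat\xi_t+t^pW\big)_{t\ge0},
\end{equation}
where $\xi$ satisfies \Cp\ and $W$ is independent of $(\xi,\hat\xi)$ and belongs to an explicit family. The vector $W$ comes from steps that are too small to be seen by $S^{(n)}$, but are taken early and repeated many times. It vanishes if $p<1/2$ and is Gaussian if $p=1/2$. If $p>1/2$, it is the sum of a random series, created by the steps of size $n^{-p}$, and of a $1/p$-stable vector, created by the steps whose size lies between $n^{-p}$ and $1$.

In Section \ref{sec:applications} we apply this to a single step distribution. For instance, reinforcement can produce a stable limit from steps that belong to no domain of attraction.

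Several particular cases of \eqref{eq:limit} have been studied for a single rescaled step distribution. We refer to \cite{BertoinUniv,BR} for square integrable steps, to Businger \cite{Businger} for isotropic $\alpha$-stable steps (including the case $\alpha p=1$), to Bertoin \cite{BertoinScaling} for heavy tails away from criticality, and to Hu and Dong \cite{HuDong} for symmetric stable limits when $\alpha p<1$. We also borrow several tools. Conditioning on the number of repetitions of each step goes back to \cite{Kursten,Businger,BertoinNRLP}, and the discrete martingale is that of \cite{Bercu,BR}. The coupling $(\xi,\hat\xi)$, the martingale $t^{-p}\hat\xi_t$ and the use of Aldous's criterion after truncation are taken from \cite{RO}. The integral of $|x|^{1/p}$ already appears in the proof of divergence in \cite{BertoinNRLP}. Fixed-point and differential equations like those of Section \ref{sec:ident} were used for the elephant random walk in \cite{GLR,Qin}, and other anticoncentration bounds for reinforced walks can be found in \cite{PQ}.

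\smallskip
\noindent\textit{Plan of the paper.} Section \ref{sec:prelim} gathers classical facts and estimates on the numbers of repetitions. Section \ref{sec:LI} constructs $(\xi,\hat\xi)$ under \Cp. The limit theorems are stated and proved in Section \ref{sec:conv}, and applied in Section \ref{sec:applications}. A variance inequality is proved in the Appendix.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Sp$ is the unit sphere of $\R^d$, and
\[
\rho:=1/p,\qquad g(y):=e^{iy}-1-iy\quad(y\in\R),\qquad h(y):=y\wedge y^2\quad(y\ge0).
\]
The function $g$ is $2$-Lipschitz and $|g(y)|\le2h(|y|)$. Positive constants $c,C$ may change from line to line. They do not depend on $n$, $j$, $x$ or, unless a subscript says so, on parameters that are sent to a limit. Everything we say about sequences remains true when $n$ is restricted to an infinite set of integers.

\subsection{Triangular arrays and Lévy processes}

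A Lévy process $\xi$ with triplet $(a,Q,\Lambda)$ satisfies $\E[e^{i\theta\cdot\xi_t}]=e^{t\Psi(\theta)}$, where
\[
\Psi(\theta)=ia\cdot\theta-\tfrac12\theta\cdot Q\theta+\int\big(e^{i\theta\cdot x}-1-i\theta\cdot x\ind{|x|\le1}\big)\Lambda(\dd x).
\]
We write $\varphi_n$ for the characteristic function of $\mu_n$ and set, for $y\ge0$,
\[
\Theta(y):=y^2\tr Q+\int(1\wedge|yx|^2)\,\Lambda(\dd x),\qquad \Theta_n(y):=n\,\E\big[1\wedge|yX^{(n)}|^2\big].
\]
We use the following classical facts \cite[Chapter 15]{Kallenberg}, \cite[Chapter VII]{JS}. If $(S^{(n)}_n)$ is tight, then its subsequential limits are infinitely divisible, and
\begin{equation}\label{eq:T}
\sup_n\Theta_n(1)<\infty,\qquad \sup_n n\big|\E[X^{(n)};|X^{(n)}|\le1]\big|<\infty,\qquad \lim_{K\to\infty}\sup_n n\,\P(|X^{(n)}|>K)=0 .
\end{equation}
Under the condition
\begin{equation}\tag{A}
S^{(n)}_n\Longrightarrow\xi_1\quad\text{for some Lévy process }\xi,
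\end{equation}
we have $n(\varphi_n-1)\to\Psi$ locally uniformly, $\Theta_n\to\Theta$ pointwise, and $n\mu_n(f)\to\Lambda(f)$ for every bounded continuous $f$ that vanishes near the origin.

We also need three inequalities for a finite family of independent random vectors $V_j$. If they are centred, then
\begin{equation}\label{eq:L1}
\E\Big|\sum_jV_j\Big|\le\sqrt H+2H,\qquad\text{where }H:=\sum_j\E[h(|V_j|)].
\end{equation}
To see this, split $V_j$ according to whether $|V_j|\le1$, centre both parts, and bound the first sum in $L_2$ and the second in $L_1$. By Jensen's inequality, \eqref{eq:L1} remains true when the $V_j$ are independent and centred conditionally on a $\sigma$-field. If the $V_j$ are symmetric, Lévy's inequality \cite[Proposition 2.3]{LT} reads
\begin{equation}\label{eq:Levy}
\P\big(\max_j|V_j|>K\big)\le2\,\P\Big(\Big|\sum_jV_j\Big|>K\Big).
\end{equation}
Finally, a tilde will always denote the difference of two independent copies. If the $V_j$ are real, Esseen's inequality \cite{Esseen} states that, for an absolute constant $C$,
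\begin{equation}\label{eq:Esseen}
\sup_{y\in\R}\P\Big(\Big|\sum_jV_j-y\Big|\le1\Big)\le C\Big(\sum_j\E\big[1\wedge\tilde V_j^2\big]\Big)^{-1/2}.
\end{equation}

\subsection{Repetitions and Yule processes}

All the rows of an array are reinforced with the same variables $(\epsilon_k,U_k)$, which generate a $\sigma$-field $\G$. Say that $k$ founds the family $k$ if $\epsilon_k=0$, and joins the family containing $U_k$ otherwise. Let $N_j(m)$ be the number of members of the family $j$ in $\{1,\dots,m\}$. These numbers are $\G$-measurable, and
\begin{equation}\label{eq:weights}
\hat S^{(n)}_m=\sum_{j\le m}N_j(m)X^{(n)}_j .
\end{equation}
We have $N_j(j)=1-\epsilon_j$. For $m\ge j$, given the past, $N_j$ increases by one at time $m+1$ with probability $pN_j(m)/m$. Set
\begin{equation}\label{eq:b}
b_m:=\prod_{i=1}^{m-1}\Big(1+\frac pi\Big)=\frac{m^p}{\Gamma(1+p)}\big(1+O(1/m)\big).
\end{equation}

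Let $\chi$ be Bernoulli with parameter $1-p$, let $\ee$ be a standard exponential variable and $\mathcal Z$ a standard Yule process started from $1$, all three independent. The continuous counterpart of a family founded at time $u>0$ is
\[
Y_u(t):=\chi\,\ind{t\ge u}\,\mathcal Z\big(p\log(t/u)\big),\qquad t\ge0 .
\]
If $u$ is chosen uniformly in $[0,1]$, then given $\chi=1$ this is the Yule-Simon process of \cite{BertoinNRLP}. The variable $\mathcal Z(r)$ is geometric with mean $e^r$, and $(t^{-p}Y_u(t))_{t\ge u}$ is a martingale. Direct integration then gives
\begin{equation}\label{eq:Ymoments}
\int_0^s\E[Y_u(t)]\,\dd u=t^p(s\wedge t)^{1-p},\qquad
\int_0^\infty\E[Y_u(s)Y_u(t)]\,\dd u=\frac{(s\vee t)^p(s\wedge t)^{1-p}}{1-2p},
\end{equation}
the second identity requiring $p<1/2$. The next lemma collects standard facts; see \cite{BB,Businger,BertoinNRLP}.

\begin{lemma}\label{lem:N}
\begin{enumerate}
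\item[\emph{(i)}] For $j\le m$ and integers $r\ge1$, we have $\E[N_j(m)^r]\le C_r(m/j)^{rp}$ and $\P(N_j(m)\ge c(m/j)^p)\ge c$. The same holds for $Y_u(t)$, $u\le t$, with $t/u$ in place of $m/j$.
\item[\emph{(ii)}] The sequence $(N_j(m)/b_m)_{m\ge j}$ is a martingale. The limit $L_j:=\lim_m m^{-p}N_j(m)$ exists a.s., $\E[L_j^r]\le C_rj^{-rp}$, and $\E[L_1]=1/\Gamma(1+p)$.
\item[\emph{(iii)}] If $j\to\infty$ and $m/j\to\infty$, then $(j/m)^pN_j(m)\Rightarrow\chi\ee$.
\item[\emph{(iv)}] If $j/n\to u>0$, then the finite-dimensional distributions of $N_j(\lfloor n\cdot\rfloor)$ at times different from $u$ converge to those of $Y_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditioning on one step at a time, we get
\begin{equation}\label{eq:factorial}
\E\big[N_j(m)(N_j(m)+1)\cdots(N_j(m)+r-1)\big]=\P(\epsilon_j=0)\;r!\prod_{i=j}^{m-1}\Big(1+\frac{rp}i\Big),
\end{equation}
and the last product is $(m/j)^{rp}e^{O(1/j)}$. Together with the Paley-Zygmund inequality, this gives (i) for $N_j$. For $Y_u$, use the geometric law. In (ii), the martingale property is immediate, and the martingale is bounded in every $L_r$ by (i). Statement (iii) follows from \eqref{eq:factorial} by the method of moments. For (iv), a family that has size $k$ at time $m$ keeps this size up to time $m'$ with probability $\prod_{i=m}^{m'-1}(1-pk/i)$. This tends to $(s/t)^{pk}$ when $m/n\to s>0$ and $m'/n\to t$. By the Markov property, the successive jump times of $N_j$, divided by $n$, converge jointly in law to those of $Y_u$.
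\end{proof}

In particular, the first two moments in (i) give
\begin{equation}\label{eq:hN}
\E\big[h(yN_j(m))\big]\le C\,h\big(y(m/j)^p\big),\qquad y\ge0,
\end{equation}
and similar bounds for $Y_u(t)$ and $L_j$. Since the families compete for new members, they are negatively correlated. We use this in the following form, proved in the Appendix.

\begin{lemma}\label{lem:var}
Fix $m_1,\dots,m_k\le m$, write $\mathbf N_j:=(N_j(m_1),\dots,N_j(m_k))$, and let $(f_j)_{j\in I}$ be a finite family of functions on $\mathbb Z_+^k$.
\begin{enumerate}
\item[\emph{(i)}] If the $f_j$ are real and non-decreasing in each variable, then $\Var\sum_{j\in I}f_j(\mathbf N_j)\le\sum_{j\in I}\Var f_j(\mathbf N_j)$.
\item[\emph{(ii)}] If the $f_j$ are complex and $\ell$-Lipschitz, then $\Var\sum_{j\in I}f_j(\mathbf N_j)\le C_k\ell^2\sum_{j\in I}\E[N_j(m)^2]$.
\end{enumerate}
\end{lemma}

\subsection{The size of a reinforced step}

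At time $n$, the $j$-th step has been taken about $(n/j)^p$ times. We therefore introduce
\[
\Phi_n(x):=\sum_{j=1}^n1\wedge\big((n/j)^p|x|\big)^2,\qquad H_n(x):=\sum_{j=1}^nh\big((n/j)^p|x|\big),\qquad A_n:=\E\big[\Phi_n(X^{(n)})\big].
\]
The letter $R$ always stands for $R:=n|x|^\rho=|n^px|^\rho$, so that $(n/j)^p|x|=(R/j)^p$.

\begin{lemma}\label{lem:Phi}
\begin{enumerate}
\item[\emph{(i)}] We have $n(1\wedge|x|^2)\le\Phi_n(x)\le n$, $\ \Phi_n(x+y)\le2\Phi_n(x)+2\Phi_n(y)$, and
\[\Phi_n(x)\le H_n(x)\le C(1\vee|x|)\Phi_n(x).\]
\item[\emph{(ii)}] If $V$ is integrable, then $H_n(\E V)\le2\,\E[H_n(V)]$ and $\E[H_n(V-\E V)]\le12\,\E[H_n(V)]$.
\item[\emph{(iii)}] Let $0<|x|\le1$. If $p<1/2$, then $\Phi_n(x)\le Cn|x|^2$. If $p=1/2$, then $\Phi_n(x)=n|x|^2(\log(n\wedge|x|^{-2})+O(1))$. If $p>1/2$, then $R-1\le\Phi_n(x)\le CR$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $k:=n\wedge\lfloor R\rfloor$ we have $\Phi_n(x)=k+\sum_{k<j\le n}(R/j)^{2p}$, and (iii) follows. To pass from $\Phi_n$ to $H_n$, we replace the term $k$, when it is not zero, by $\sum_{j\le k}(R/j)^p\le k(R/k)^p/(1-p)$. Since $(R/k)^p\le2\vee|x|$, this proves the last bound in (i). The other bounds in (i) are clear. For (ii), the convex increasing function $h_0(y)=y^2/(1+y)$ satisfies $h_0\le h\le2h_0$, so Jensen's inequality applies. Moreover $h(y+z)\le4h(y)+4h(z)$.
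\end{proof}

The continuous analogues of $\Phi_n/n$ and $A_n$ are
\[
\phi(x):=\int_0^11\wedge(u^{-p}|x|)^2\,\dd u,\qquad I_p:=\int_0^1\Theta(u^{-p})\,\dd u=\int_0^1u^{-2p}\tr Q\,\dd u+\int\phi\,\dd\Lambda .
\]
As $x\to0$, $\phi(x)$ is of order $|x|^2$, $|x|^2\log(1/|x|)$ or $|x|^\rho$, according as $p<1/2$, $p=1/2$ or $p>1/2$. Hence \emph{condition \Cp\ is equivalent to $I_p<\infty$}. For $|x|\le1$ we have $\int_0^1h(u^{-p}|x|)\dd u\le\phi(x)/(1-p)$, so \Cp\ implies
\begin{equation}\label{eq:hint}
\int_{|x|\le1}\Lambda(\dd x)\int_0^1h(u^{-p}|x|)\,\dd u<\infty .
\end{equation}
Under (A), the monotone functions $\Theta_n$ converge locally uniformly to $\Theta$. By Fatou's lemma, the quantities
\begin{equation}\label{eq:Fatou}
A_n=\int_0^1\Theta_n\big((n/\lceil nu\rceil)^p\big)\,\dd u\qquad\text{then satisfy}\qquad\liminf_nA_n\ge I_p .
\end{equation}

\section{Reinforced Lévy-Itô decomposition under the optimal condition}\label{sec:LI}

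We follow the coupling of \cite[Section 5.2]{RO}. Let $\xi$ have triplet $(a,Q,\Lambda)$ and Brownian part $B$, and let $B'$ be an independent copy of $B$. Set
\[
\hat B_t:=t^p\int_0^ts^{-p}\,\dd\big((1-p)B_s+\sqrt{1-(1-p)^2}\,B'_s\big)
\]
if $p<1/2$, and $\hat B:=0$ otherwise. Mark each jump time $u$ of $\xi$, independently, with a copy of $Y_u$. For $\delta\in(0,1]$, let
\[
\hat\xi^\delta_t:=at+\hat B_t+\sum_{u\le t}\ind{|\Delta\xi_u|>\delta}Y_u(t)\Delta\xi_u-t\int_{\delta<|x|\le1}x\,\Lambda(\dd x).
\]
In the terminology of \cite{RO}, the random measure
\[
\hat{\mathcal N}:=\sum_{u:\,\Delta\xi_u\ne0}\ \sum_{t:\,\Delta Y_u(t)=1}\delta_{(t,\Delta\xi_u)}
\]
is a noise reinforced Poisson point process with characteristic measure $\Lambda$.

\begin{theorem}\label{thm:LI}
\begin{enumerate}
\item[\emph{(i)}] Assume \Cp. As $\delta\downarrow0$, $\hat\xi^\delta$ converges in probability, uniformly on compact sets, to a rcll process $\hat\xi$ whose jump measure is $\hat{\mathcal N}$. For $t_l>0$ and $\lambda_l,\theta_l\in\R^d$, $1\le l\le k$, we have
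\begin{equation}\label{eq:cf}
\E\Big[\exp\Big\{i\sum_l(\lambda_l\cdot\xi_{t_l}+\theta_l\cdot\hat\xi_{t_l})\Big\}\Big]=\exp\int_0^\infty\E[\Psi(v(u))]\,\dd u,
\end{equation}
where $v(u):=\sum_l(\ind{u\le t_l}\lambda_l+Y_u(t_l)\theta_l)$ and the integral converges absolutely. Moreover, $t^{-p}\hat\xi_t\to0$ in probability as $t\downarrow0$, and the law of $\hat\xi$ determines $(a,Q,\Lambda)$.
\item[\emph{(ii)}] If \Cp\ fails, then $\theta\mapsto\exp\int_0^1\E[\operatorname{Re}\Psi(Y_u(1)\theta)]\,\dd u$ is not the modulus of a characteristic function. In particular, no process satisfies \eqref{eq:cf}.
\end{enumerate}
\end{theorem}

When $d=1$ and $p\beta<1$, conditioning on $\chi$ turns \eqref{eq:cf} into the formula of \cite[Proposition 5.3]{RO}. Our pair $(\xi,\hat\xi)$ is therefore the one defined there.

\begin{proof}
(i) Fix $\delta'<\delta$, and let $D:=\hat\xi^{\delta'}-\hat\xi^\delta$ and $m:=\int_{\delta'<|x|\le\delta}x\,\Lambda(\dd x)$. Take $0<s<t$ and condition on the jumps and their marks up to time $s$. The terms of $D_t$ with $u\le s$ have conditional mean $(t/s)^p$ times their value at $s$. By \eqref{eq:Ymoments}, the terms with $u>s$ have total mean $(t-t^ps^{1-p})m$. So $D_t$ has conditional mean $(t/s)^pD_s$, and $|D|$ is a submartingale. For $T>0$, the variable $D_T$ is a compensated Poisson sum, and the splitting used for \eqref{eq:L1} gives $\E|D_T|\le\sqrt H+2H$, with
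\[
H=\int_0^T\dd u\int_{|x|\le\delta}\Lambda(\dd x)\,\E\big[h(|x|Y_u(T))\big]\le CT\int_{|x|\le\delta}\Lambda(\dd x)\int_0^1h(u^{-p}|x|)\,\dd u .
\]
This tends to $0$ with $\delta$ by \eqref{eq:hint}, and Doob's inequality yields the convergence of $\hat\xi^\delta$. Along a subsequence, the convergence is almost sure and locally uniform. Hence $\hat\xi$ is rcll and its jumps are the limits of those of $\hat\xi^\delta$. Two different marks a.s.\ have no common jump time, so the jump measure of $\hat\xi$ is $\hat{\mathcal N}$.

Formula \eqref{eq:cf} holds for a drift and for $(B,\hat B)$ by \eqref{eq:Ymoments}, and for the jumps larger than $\delta$ by the exponential formula for Poisson measures. We then let $\delta\downarrow0$. Dominated convergence applies by \eqref{eq:hint} and the analogue of \eqref{eq:hN} for $Y_u$. The same bounds give, for $u\le t\le1$,
\[
\E\big|\Psi(t^{-p}Y_u(t)\theta)\big|\le C_\theta\Big(u^{-p}+u^{-2p}\tr Q+\int_{|x|\le1}h(u^{-p}|x|)\,\Lambda(\dd x)\Big).
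\]
The integral of the right-hand side over $u\in(0,t)$ tends to $0$ with $t$, so $t^{-p}\hat\xi_t\to0$ in probability. Finally, $\hat{\mathcal N}$ has intensity $\dd t\,\Lambda(\dd x)$ by \eqref{eq:Ymoments}, which identifies $\Lambda$. Once the contribution of $\Lambda$ is divided out, the characteristic function of $\hat\xi_1$ identifies $a$ and $Q$.

(ii) Otherwise the integral would be bounded on a ball centred at $\theta=0$. The average of $-\operatorname{Re}\Psi(y\theta)$ over this ball is at least $c\,\Theta(y)$, so $\int_0^1\E[\Theta(Y_u(1))]\dd u<\infty$. Now $\Theta$ is non-decreasing and $\Theta(cy)\ge c^2\Theta(y)$ for $c\le1$. The lower bound of Lemma \ref{lem:N} (i) would then give $I_p<\infty$.
\end{proof}

\section{Weak convergence of the pair of walks}\label{sec:conv}

The laws $\mu_n$ are now arbitrary, and we write $\mathbf S^{(n)}:=(S^{(n)}_{\lfloor nt\rfloor},\hat S^{(n)}_{\lfloor nt\rfloor})_{t\ge0}$. The space $D(\R_+,\R^{2d})$ carries the Skorokhod $J_1$ topology.

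\begin{theorem}\label{thm:tight}
The following are equivalent:
\begin{enumerate}
\item[\emph{(a)}] $(\hat S^{(n)}_n)$ is tight in $\R^d$;
\item[\emph{(b)}] $(S^{(n)}_n)$ is tight in $\R^d$ and $\sup_nA_n<\infty$;
\item[\emph{(c)}] $(\mathbf S^{(n)})$ is tight in $D(\R_+,\R^{2d})$.
\end{enumerate}
\end{theorem}

By Lemma \ref{lem:Phi}, the second half of (b) follows from the first when $p<1/2$. When $p>1/2$, it reads $\sup_nn\,\E[1\wedge|X^{(n)}|^{\rho}]<\infty$.

For convergence, (A) has to be supplemented by a condition on the small steps, which we call (B). We state it together with the definition of the vector $W$.

\medskip
\noindent$\circ$ \textit{Case $p<1/2$.} Condition (B) is void, and $W:=0$.

\medskip
\noindent$\circ$ \textit{Case $p=1/2$.} Condition (B) asks for a matrix $\Sigma$ such that
\[
\lim_{\delta\downarrow0}\limsup_n\Big\|\,n\int_{0<|x|\le\delta}xx^\top\log(n\wedge|x|^{-2})\,\mu_n(\dd x)-\Sigma\,\Big\|=0 .
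\]
The vector $W$ is centred Gaussian with covariance $\Sigma$.

\medskip
\noindent$\circ$ \textit{Case $p>1/2$.} Condition (B) asks that the law of $n^pX^{(n)}$ converge weakly to a probability measure $\nu$, and that there be a finite measure $\tau$ on $\Sp$ such that, for every continuous $f$ on $\Sp$,
\[
\lim_{\delta\downarrow0}\limsup_n\Big|\,n\int_{0<|x|\le\delta}|x|^\rho f(x/|x|)\,\mu_n(\dd x)-\tau(f)\Big|=0 .
\]
We then set $\sigma(f):=\tau(f)-\int_{z\neq0}|z|^\rho f(z/|z|)\,\nu(\dd z)$ and
\begin{equation}\label{eq:W}
W:=\sum_{j\ge1}L_jZ_j+W_\sigma .
\end{equation}
Here the $Z_j$ have law $\nu$, and $W_\sigma$ is the centred $\rho$-stable vector whose Lévy measure is, in polar coordinates, $(\rho-1)\Gamma(\rho+1)\,r^{-1-\rho}\dd r\,\sigma(\dd\omega)$. These vectors are independent of each other and of $\G$. Lemma \ref{lem:AB} below shows that \eqref{eq:W} makes sense under (A) and (B).

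\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item[\emph{(a)}] the finite-dimensional distributions of $\hat S^{(n)}_{\lfloor n\cdot\rfloor}$ converge;
\item[\emph{(b)}] conditions \emph{(A)} and \emph{(B)} hold;
\item[\emph{(c)}] $\mathbf S^{(n)}$ converges in law in $D(\R_+,\R^{2d})$.
\end{enumerate}
In that case $\xi$ satisfies \Cp, and the limit is $(\xi_t,\hat\xi_t+t^pW)_{t\ge0}$, with $W$ independent of $(\xi,\hat\xi)$. The law of the second coordinate determines the triplet of $\xi$, as well as $\Sigma$ if $p=1/2$ and $(\nu,\sigma)$ if $p>1/2$.

Conversely, some array realises any given triplet satisfying \Cp, together with any covariance matrix $\Sigma$ if $p=1/2$, or with any centred law $\nu$ having a finite moment of order $\rho$ and any finite measure $\sigma$ if $p>1/2$.
\end{theorem}

In particular, under (A), the limit is $(\xi,\hat\xi)$ if and only if $p<1/2$, or (B) holds with $\Sigma=0$ or with $\tau=0$. For skeletons the term $t^pW$ never appears.

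\begin{theorem}\label{thm:skeleton}
Let $\xi$ be a Lévy process in $\R^d$, let $p\in(0,1)$ and $S^{(n)}_k=\xi_{k/n}$.
\begin{enumerate}
\item[\emph{(i)}] If \Cp\ holds, then $\mathbf S^{(n)}\Rightarrow(\xi,\hat\xi)$ in $D(\R_+,\R^{2d})$.
\item[\emph{(ii)}] If \Cp\ fails, then $\sup_{y\in\R^d}\P(|\hat S^{(n)}_n-y|\le r)\to0$ for every $r>0$.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{thm:tight} in Section \ref{sec:tight}, compute the limit in Section \ref{sec:fdd}, and recover $(\nu,\sigma)$ from the law of $W$ in Section \ref{sec:ident}. Section \ref{sec:end} concludes. The superscript $(n)$ is dropped when no confusion can arise.

\subsection{Proof of tightness}\label{sec:tight}

We start with an upper bound and a lower bound on the spread of $\hat S_n$.

\begin{lemma}\label{lem:spread}
\begin{enumerate}
\item[\emph{(i)}] Assume that $\sup_nA_n<\infty$, and fix $K\ge1$ and an integer $T\ge1$. The reinforced walks with typical step $X^\circ:=X\ind{|X|\le K}-\E[X;|X|\le K]$ are bounded in $L_1$ at time $nT$.
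\item[\emph{(ii)}] Let $\tilde A_n:=\E[\Phi_n(\tilde X)]$. Then $\sup_y\P(|\hat S_n-y|\le1)\le C\tilde A_n^{-1/2}$, where $C$ depends only on $p$ and $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:weights}, \eqref{eq:L1} and \eqref{eq:hN}, it suffices to bound $\E[H_{nT}(X^\circ)]$. The terms of $H_{nT}$ decrease with $j$, so $H_{nT}\le T^{1+2p}H_n$. By Lemma \ref{lem:Phi}, $\E[H_n(X^\circ)]\le CKA_n$.

(ii) Some coordinate of $\tilde X$ gives $\Phi_n$ a mean of at least $\tilde A_n/d$, so we may assume $d=1$. Let $f(y):=\E[1\wedge(y\tilde X)^2]$ and $D:=\sum_{j\le n}f(N_j(n))$. Lemma \ref{lem:N} (i) gives $\E D\ge c\tilde A_n$. Since $f$ is non-decreasing with values in $[0,1]$, Lemma \ref{lem:var} (i) gives $\Var D\le\E D$. Hence $\P(D<\E D/2)\le4/\E D$. On the complementary event, apply \eqref{eq:Esseen} conditionally on $\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
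The implication (c)$\Rightarrow$(a) is clear.

\smallskip
(b)$\Rightarrow$(c). Let $\F_m$ be generated by $(X_k,\epsilon_k,U_k)_{k\le m}$. By Aldous's criterion \cite[Theorem VI.4.5]{JS}, it suffices to check two properties of the pair $(S,\hat S)$ for each integer $T$. First, its maximum norm up to time $nT$ is tight. Second, its increment between $(\F_m)$-stopping times $\zeta\le\zeta'\le nT$ with $\zeta'-\zeta\le\gamma n+1$ tends to $0$ in probability, uniformly in $(\zeta,\zeta')$, as $n\to\infty$ and then $\gamma\downarrow0$.

By \eqref{eq:T}, the probability that one of $|X_1|,\dots,|X_{nT}|$ exceeds $K$ is uniformly small for large $K$, and $\E[X;|X|\le K]=O(1/n)$ for fixed $K$. We may therefore replace $X$ by $X^\circ$. The steps are now centred, $\E|X|^2\le C/n$, and $\E|\hat S_{nT}|\le C$ by Lemma \ref{lem:spread}. Both properties are clear for the square integrable martingale $S$.

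Since $\E[\hat X_{m+1}\mid\F_m]=p\hat S_m/m$, the sequence $\hat S_m/b_m$ is a martingale and $|\hat S_m|$ is a submartingale. For $m\le nT$, Doob's inequality gives
\begin{equation}\label{eq:Doob}
\P\big(\max_{i\le m}|\hat S_i|>\lambda\big)\le\frac{\E|\hat S_m|}{\lambda}\le\frac{b_m}{b_{nT}}\,\frac{\E|\hat S_{nT}|}\lambda\le\frac C\lambda\Big(\frac mn\Big)^p .
\end{equation}
This proves the first property. It also shows that $\hat S$ is uniformly small up to time $\lceil\eta n\rceil$ when $\eta$ is small. So it suffices to prove the second property for $\zeta\ge\eta n$, with $\eta>0$ fixed.

Write $\hat S_m=M_m+\sum_{1\le i<m}p\hat S_i/i$, where $M$ is a martingale. Between $\zeta$ and $\zeta'$, the sum varies by at most $\eta^{-1}(\gamma+1/n)\max_{i\le nT}|\hat S_i|$, which is controlled by \eqref{eq:Doob}. Next let $V:=\sum_{i\le nT}|\hat X_i|^2$. Each $\hat X_i$ has the law of $X$, so $\E V\le C$. For $\eta n\le m<nT$,
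\[
\E\big[|M_{m+1}-M_m|^2\mid\F_m\big]\le\E\big[|\hat X_{m+1}|^2\mid\F_m\big]\le\E|X|^2+V/(\eta n).
\]
Optional stopping now gives $\E|M_{\zeta'}-M_\zeta|^2\le C(\gamma+1/n)/\eta$, and the second property follows.

\smallskip
(a)$\Rightarrow$(b). By tightness, $\sup_y\P(|\hat S_n-y|\le1)$ is bounded away from $0$. So $\tilde A_n$ is bounded, by Lemma \ref{lem:spread} (ii). Fubini's theorem provides $c_n\in\R^d$ such that $X':=X-c_n$ satisfies $\E[\Phi_n(X')]\le C$. In particular, $n\E[1\wedge|X'|^2]\le C$.

The sum $\sum_jN_j(n)\tilde X_j$ is tight, being the difference of two variables distributed as $\hat S_n$. Since $N_j(n)\ge1$ when $\epsilon_j=0$, inequality \eqref{eq:Levy}, applied conditionally on $\G$, gives
\[
1-\exp\big\{-(1-p)\,n\,\P(|\tilde X|>K)\big\}\le2\,\P\Big(\Big|\sum_jN_j(n)\tilde X_j\Big|>K\Big).
\]
Also $\P(|\tilde X|>K)\ge\P(|X'|>K+1)\P(|X'|\le1)$, and $\P(|X'|\le1)\to1$. Therefore
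\begin{equation}\label{eq:tails}
\lim_{K\to\infty}\limsup_n\,n\,\P(|X'|>K)=0 .
\end{equation}
Let $m_n:=\E[X';|X'|\le1]$ and decompose
\[
X=(c_n+m_n)+\big(X'\ind{|X'|\le1}-m_n\big)+X'\ind{|X'|>1}.
\]
Consider, at time $n$, the ordinary and the reinforced walks built from each term. For the second term, both are bounded in $L_1$, by the variance bound and by Lemma \ref{lem:spread} (i) applied to $X'$. For the third term, both are tight: the steps of size at most $K$ contribute at most $nK\P(|X'|>1)\le CK$ in $L_1$, and larger steps are unlikely by \eqref{eq:tails}. Thus $\hat S_n-n(c_n+m_n)$ and $S_n-n(c_n+m_n)$ are tight. It follows that $n(c_n+m_n)$ is bounded, and then that $S_n$ is tight.

Finally, $\Phi_n(c_n+m_n)\le C\sum_jj^{-2}$, and $\Phi_n(m_n)\le H_n(m_n)\le C\,\E[\Phi_n(X')]$ by Lemma \ref{lem:Phi}. Writing $X=X'-m_n+(c_n+m_n)$, we conclude that $A_n$ is bounded.
\end{proof}

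\subsection{Convergence of finite-dimensional distributions}\label{sec:fdd}

\begin{lemma}\label{lem:AB}
Assume \emph{(A)} and \emph{(B)}. Then $\sup_nA_n<\infty$ and $\xi$ satisfies \Cp. If $p>1/2$, then $\sigma$ is a finite non-negative measure, and $\nu$ is centred with a finite moment of order $\rho$. For any such $\nu$, the series in \eqref{eq:W} converges in $L_1$.
\end{lemma}

\begin{proof}
For small $\delta$, the contribution of $\{|x|\le\delta\}$ to $A_n$ is bounded by (B), \eqref{eq:T} and Lemma \ref{lem:Phi} (iii). The rest is at most $n\mu_n(|x|>\delta)$, which is bounded too. Then \eqref{eq:Fatou} gives \Cp.

Let $p>1/2$. For each $\delta$, the law of $n^pX\ind{|X|\le\delta}$ converges to $\nu$. By Fatou's lemma, $\int|z|^\rho f(z/|z|)\nu(\dd z)\le\tau(f)$ for continuous $f\ge0$. For $\delta=1$, these vectors are bounded in $L_\rho$ and have mean $O(n^{p-1})$ by \eqref{eq:T}, so $\nu$ is centred. Lastly,
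\[
\sum_j\E[h(L_j|Z_j|)]\le C\,\E\int_0^\infty h(u^{-p}|Z_1|)\,\dd u\le C\,\E|Z_1|^\rho,
\]
and \eqref{eq:L1} shows that the series is Cauchy in $L_1$.
\end{proof}

Fix times $t_1,\dots,t_k$ in $(0,T]$, where $T$ is an integer, and vectors $\lambda_l,\theta_l\in\R^d$. Put
\[
n_l:=\lfloor nt_l\rfloor,\qquad\theta:=\sum_lt_l^p\theta_l,\qquad v_j:=\sum_l\big(\ind{j\le n_l}\lambda_l+N_j(n_l)\theta_l\big).
\]
By \eqref{eq:weights},
\[
\Pi_n:=\E\Big[\exp\Big\{i\sum_l(\lambda_l\cdot S_{n_l}+\theta_l\cdot\hat S_{n_l})\Big\}\,\Big|\,\G\Big]=\prod_{j\le nT}\varphi_n(v_j).
\]

\begin{proposition}\label{prop:fdd}
Under \emph{(A)} and \emph{(B)}, with $v(u)$ as in Theorem \ref{thm:LI},
\[
\Pi_n\longrightarrow\exp\Big\{\int_0^T\E[\Psi(v(u))]\,\dd u\Big\}\;\E\big[e^{i\theta\cdot W}\mid\G\big]\qquad\text{in }L_1 .
\]
\end{proposition}

The Gaussian and stable parts of $W$ come from a law of large numbers for
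\[
G_n(x):=\sum_{j\le n}g\big(N_j(n)\,\theta\cdot x\big).
\]
By \eqref{eq:hN}, the terms of this sum satisfy
\begin{equation}\label{eq:gN}
\E\big|g(N_j(n)\,\theta\cdot x)\big|\le C\,h\big((R/j)^p\big).
\end{equation}
For $p>1/2$, define
\[
\kappa(y):=\int_0^\infty\E\big[g(yu^{-p}\chi\ee)\big]\,\dd u=(\rho-1)\Gamma(\rho+1)\int_0^\infty g(yr)\,r^{-1-\rho}\,\dd r,
\]
where we substituted $r=u^{-p}\ee$. The function $\kappa$ is continuous and positively homogeneous of degree $\rho$, and
\begin{equation}\label{eq:stable}
\E\big[e^{i\theta\cdot W_\sigma}\big]=\exp\int_\Sp\kappa(\theta\cdot\omega)\,\sigma(\dd\omega).
\end{equation}

\begin{lemma}\label{lem:LLN}
\begin{enumerate}
\item[\emph{(i)}] If $p=1/2$ and $0<|x|\le1$, then $\E\big|G_n(x)+\frac n2(\theta\cdot x)^2\log(n\wedge|x|^{-2})\big|\le CR$.
\item[\emph{(ii)}] If $p>1/2$, then $R^{-1}\,\E|G_n(x)-n\kappa(\theta\cdot x)|\to0$ whenever $x\to0$ and $R\to\infty$.
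\end{enumerate}
\end{lemma}

\begin{proof}
Write $N_j=N_j(n)$.

(i) Here $R=n|x|^2\le n$. By \eqref{eq:gN}, the terms $j\le R$ contribute at most $CR$ in $L_1$. For $j>R$ we replace $g(y)$ by $-y^2/2$, at a cost of at most $C\sum_{j>R}(R/j)^{3/2}\le CR$. It remains to estimate $\sum_{R<j\le n}N_j^2$. By \eqref{eq:factorial}, $\E[N_j(N_j+1)]$ equals $n/j$ for $j\ge2$ and $2n$ for $j=1$. As $\sum_jN_j=n$, the mean of our sum is
\[
n\log\frac n{R\vee1}+O(n)=n\log(n\wedge|x|^{-2})+O(n).
\]
By Lemma \ref{lem:var} (i), its variance is at most $\sum_j\E[N_j^4]\le Cn^2$. Multiplying by $(\theta\cdot x)^2/2$ gives the claim.

(ii) We may argue along a sequence for which $x/|x|\to\omega$, and must show that $R^{-1}G_n(x)\to\kappa(\theta\cdot\omega)$ in $L_1$. Note that $n/R\to\infty$. Fix $\alpha\in(0,1)$. By \eqref{eq:gN}, the terms with $j\le\alpha R$ or $j>R/\alpha$ contribute at most $C(\alpha^{1-p}+\alpha^{2p-1})$ to $R^{-1}G_n(x)$ in $L_1$. For $j=\lceil uR\rceil$ with $u\in[\alpha,1/\alpha]$, Lemma \ref{lem:N} shows that
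\[
|x|N_j=(R/j)^p\,(j/n)^pN_j\Longrightarrow u^{-p}\chi\ee,
\]
with uniformly bounded second moments. So the mean of the remaining part of $R^{-1}G_n(x)$ tends to $\int_\alpha^{1/\alpha}\E[g(\theta\cdot\omega\,u^{-p}\chi\ee)]\dd u$. By Lemma \ref{lem:var} (ii), its variance is at most $CR^{-2}\sum_{\alpha R<j\le R/\alpha}(R/j)^{2p}\le C_\alpha/R$. Now let $\alpha\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fdd}]
We use auxiliary parameters $\eta<\min(1,t_1,\dots,t_k)$, $J\ge1$ and $\delta<1$. A random variable is called \emph{negligible} if the iterated upper limit of its $L_1$ norm is zero as $n\to\infty$, $\delta\downarrow0$, $J\to\infty$ and $\eta\downarrow0$, in this order. When $p>1/2$, $J$ runs through real numbers with $\nu(|z|^\rho=J^2)=0$. It suffices to show that the two sides in the proposition differ by a negligible term.

Two elementary facts will be used. First, $\exp$ is $1$-Lipschitz on the left half-plane, and
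\begin{equation}\label{eq:prod}
\Big|\prod_j(1+z_j)-\exp\sum_jz_j\Big|\le\sum_j|z_j|^2\qquad\text{if }|1+z_j|\le1\text{ for all }j.
\end{equation}
Second, by \eqref{eq:T},
\begin{equation}\label{eq:expand}
\Big|\varphi_n(v)-1-\int_{|x|\le1}g(v\cdot x)\,\mu_n(\dd x)\Big|\le\frac{C(1+|v|)}n,\qquad\text{whence}\qquad n|\varphi_n(v)-1|\le C(1+|v|^2).
\end{equation}

\smallskip
\noindent\textbf{Step 1: the families $j>\eta n$.} For these $j$, every moment of $v_j$ is uniformly bounded. By \eqref{eq:prod}, \eqref{eq:expand} and the locally uniform convergence of $n(\varphi_n-1)$, the product $\prod_{\eta n<j\le nT}\varphi_n(v_j)$ differs from $\exp\{n^{-1}\sum_{\eta n<j\le nT}\Psi(v_j)\}$ by a term that tends to $0$ in $L_1$. If $f$ is bounded and Lipschitz, then
\[
\frac1n\sum_{\eta n<j\le nT}f(v_j)\longrightarrow\int_\eta^T\E[f(v(u))]\,\dd u\qquad\text{in }L_1 .
\]
Indeed, the means converge by Lemma \ref{lem:N} (iv), and the variance is $O(1/n)$ by Lemma \ref{lem:var} (ii). The moment bounds extend this to continuous $f$ of quadratic growth, and so to $\Psi$. Since the integral in \eqref{eq:cf} converges absolutely, the product over $j>\eta n$ equals $\exp\int_0^T\E[\Psi(v(u))]\dd u$ up to a negligible term.

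\smallskip
\noindent\textbf{Step 2: the families $j\le\eta n$ grow like $t^p$.} Let $v'_j$ and $w_j$ be $\G$-measurable vectors with $\sum_{j\le\eta n}\E|w_j|^2\le Cn\eta^\gamma$ for some $\gamma\in(0,1]$. Then
\begin{equation}\label{eq:perturb}
\E\Big|\prod_{j\le\eta n}\varphi_n(v'_j+w_j)-\prod_{j\le\eta n}\varphi_n(v'_j)\Big|\le\E\Big[2\wedge\Big|\sum_{j\le\eta n}w_j\cdot X_j\Big|\Big]\le C\eta^{\gamma/2}.
\end{equation}
For the last bound, note that all these $X_j$ have norm at most $1$ outside an event of probability $C\eta$, and that $X_j\ind{|X_j|\le1}$ has mean and variance $O(1/n)$.

If $p<1/2$, take $v'_j=0$, $w_j=v_j$ and $\gamma=1-2p$. The product over $j\le\eta n$ is then $1$ up to a negligible term, and the proof is complete.

From now on $p\ge1/2$, and we write $N_j=N_j(n)$. The increment of the martingale $N_j(m)/b_m$ between $m$ and $m+1$ has variance at most $p\,\E[N_j(m)]/(mb_{m+1}^2)$. Summing over $m$ between $n_l$ and $n$, we obtain
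\[
\E\big[(N_j(n_l)-(b_{n_l}/b_n)N_j)^2\big]\le C(n/j)^p .
\]
Moreover $|b_{n_l}/b_n-t_l^p|\,N_j\le C$, by \eqref{eq:b} and because $N_j\le n$. Hence $w_j:=v_j-N_j\theta$ satisfies $\E|w_j|^2\le C(n/j)^p$. By \eqref{eq:perturb} with $\gamma=1-p$, we may replace $v_j$ by $N_j\theta$ for all $j\le\eta n$.

\smallskip
\noindent\textbf{Step 3: the families $j\le J$.} If $p=1/2$, then $Q=0$ by Lemma \ref{lem:AB}, and therefore
\begin{equation}\label{eq:noGauss}
\lim_{\delta\downarrow0}\limsup_n\,n\int_{|x|\le\delta}|x|^2\mu_n(\dd x)\le\lim_{\delta\downarrow0}\delta^2\Theta(1/\delta)=0 .
\end{equation}
It follows that $n^{1/2}X\to0$ in probability, and we set $\nu:=\delta_0$ in this case. In both cases the law of $n^pX$ converges to $\nu$, and $n^{-p}N_j\to L_j$ a.s. Thus $\prod_{j\le J}\varphi_n(N_j\theta)$ converges a.s.\ to $\E[\exp\{i\theta\cdot\sum_{j\le J}L_jZ_j\}\mid\G]$. Extending this sum to all $j$ makes a negligible difference.

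\smallskip
\noindent\textbf{Step 4: the families $J<j\le\eta n$.} Let $z_j:=\varphi_n(N_j\theta)-1$ and
\[
\alpha_j:=\frac1n\Big(\frac nj\Big)^p+\int_{|x|\le1}h\big((n/j)^p|x|\big)\,\mu_n(\dd x).
\]
The $\alpha_j$ decrease with $j$, and $\sum_{j\le n}\alpha_j\le C(1+A_n)\le C$. So $\alpha_j\le C/j$. By \eqref{eq:expand} we have $|z_j|\le C(1+(j/n)^{2p}N_j^2)\alpha_j$, whence $\sum_{J<j\le n}\E|z_j|^2\le C/J$. By \eqref{eq:prod}, it remains to find the limit of $\sum_{J<j\le\eta n}z_j$.

When \eqref{eq:expand} is summed over these $j$, the error is at most $C\eta^{1-p}$ in $L_1$. By \eqref{eq:gN}, the $L_1$ norm of the contribution of $\{\delta<|x|\le1\}$ has upper limit at most $C\int_{|x|\le1}\Lambda(\dd x)\int_0^\eta h(u^{-p}|x|)\dd u$ as $n\to\infty$. This contribution is negligible by \eqref{eq:hint}. So, up to a negligible term, $\sum_{J<j\le\eta n}z_j$ equals
\[
\Xi:=\int_{0<|x|\le\delta}G'_n(x)\,\mu_n(\dd x),\qquad\text{where}\quad G'_n(x):=\sum_{J<j\le\eta n}g(N_j\,\theta\cdot x).
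\]

Suppose that $p=1/2$. By \eqref{eq:gN}, $\E|G_n(x)-G'_n(x)|\le C_{J,\eta}\,n|x|^2$. Lemma \ref{lem:LLN} (i), \eqref{eq:noGauss} and (B) then show that $\Xi+\frac12\theta\cdot\Sigma\theta$ is negligible, which concludes this case.

Suppose that $p>1/2$. We have $\int_{|x|\le1}R\,\dd\mu_n\le A_n+1\le C$. We split the domain of integration of $\Xi$ into three parts.

$\bullet$ On $\{R\le\sqrt J\}$, \eqref{eq:gN} gives $\E|G'_n(x)|\le CR(R/J)^{2p-1}\le CR\,J^{1/2-p}$. This part is negligible.

$\bullet$ On $\{\sqrt J<R\le J^2\}$, we use $\E|G'_n(x)|\le CH_n(x)\le CR$. Since $R=|n^px|^\rho$, the upper limit in $n$ of the resulting bound is at most $C\int_{|z|^\rho\ge\sqrt J}|z|^\rho\nu(\dd z)$. This part is negligible as well.

$\bullet$ On $\{R>J^2\}$, \eqref{eq:gN} gives
\[
\E|G_n(x)-G'_n(x)|\le C\sum_{j\le J}(R/j)^p+C\sum_{\eta n<j\le n}(R/j)^{2p}\le CR\,\big(J^{p-1}+\eta^{-2p}\delta^{2-\rho}\big).
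\]
Together with Lemma \ref{lem:LLN} (ii), this allows us to replace $G'_n(x)$ by $n\kappa(\theta\cdot x)$ on this part, with a negligible error.

For large $n$ the set $\{R\le J^2\}$ is contained in $\{|x|\le\delta\}$. So, up to a negligible term, $\Xi$ equals
\[
n\int_{0<|x|\le\delta}|x|^\rho\,\kappa(\theta\cdot x/|x|)\,\mu_n(\dd x)-\int_{R\le J^2}\kappa(\theta\cdot n^px)\,\mu_n(\dd x).
\]
By (B), this differs by a negligible term from
\[
\int_\Sp\kappa(\theta\cdot\omega)\,\tau(\dd\omega)-\int\kappa(\theta\cdot z)\,\nu(\dd z)=\int_\Sp\kappa(\theta\cdot\omega)\,\sigma(\dd\omega).
\]
In view of \eqref{eq:stable} and Steps 1 to 3, the proposition is proved.
\end{proof}

\subsection{Identification of the parameters}\label{sec:ident}

The two terms of \eqref{eq:W} enter the limit with the same factor $t^p$. To show that (B) is necessary, we must be able to tell them apart.

\begin{proposition}\label{prop:ident}
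Let $p>1/2$. The law of the vector $W$ in \eqref{eq:W} determines $\nu$ and $\sigma$.
\end{proposition}

\begin{proof}
It suffices to recover $\nu$. Indeed, we then know the characteristic function of $W_\sigma$ near $0$, hence everywhere by homogeneity, and hence its Lévy measure. By projecting on lines, we may assume that $d=1$. For $x\in\R$, let $W^x$ be defined as $W$, but with $Z_1$ replaced by $x$. This variable is integrable, with mean $x/\Gamma(1+p)$.

Consider the random recursive tree with edges $\{k,U_k\}$, and remove the edge $\{1,2\}$. The sizes of the two subtrees evolve as a Pólya urn, so their asymptotic proportions are $U$ and $1-U$, with $U$ uniform on $[0,1]$. Relabel each subtree increasingly and keep the marks $\epsilon_k$ of its non-root vertices. This yields two independent copies of the marked tree, independent of the urn and of $\epsilon_2$. The families of the whole tree are those of the two subtrees, except that the two root families merge when $\epsilon_2=1$. The order of summation in \eqref{eq:W} is irrelevant, by the bound in the proof of Lemma \ref{lem:AB}. Moreover, by strict stability, $u^pW'_\sigma+(1-u)^pW''_\sigma$ has the law of $W_\sigma$ for every $u\in[0,1]$ and independent copies $W'_\sigma,W''_\sigma$. Therefore
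\begin{equation}\label{eq:fixed}
W^x\overset{\mathscr L}{=}U^pW'+(1-U)^pW'',
\end{equation}
where $U,W',W''$ are independent, $W'$ is distributed as $W^x$, and $W''$ is distributed as $W^x$ with probability $p$ and as $W$ with probability $1-p$.

For $s\ge0$ and an independent exponential variable $\ee$, set
\[
F_x(s):=\E\big[\exp\{i(s\ee)^pW^x\}\big],\qquad F(s):=\E\big[\exp\{i(s\ee)^pW\}\big]=\int F_x(s)\,\nu(\dd x).
\]
The law of $W$ determines $F$. Since $\E[\ee^p]=\Gamma(1+p)$, we have $F_x(s)=1+ixs^p+o(s^p)$ and $F(s)=1+O(s^p)$ as $s\downarrow0$. Let $\gamma_2$ be an independent gamma variable with shape $2$. Then $U\gamma_2$ and $(1-U)\gamma_2$ are independent standard exponentials, so \eqref{eq:fixed} gives
\[
\E\big[\exp\{i(s\gamma_2)^pW^x\}\big]=F_x(s)\big(pF_x(s)+(1-p)F(s)\big).
\]
As $\ee$ is distributed as $\gamma_2$ times an independent uniform variable, it follows that
\[
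sF_x(s)=\int_0^sF_x(r)\big(pF_x(r)+(1-p)F(r)\big)\,\dd r .
\]
Thus $y(s)=sF_x(s)$ solves the linear equation $sy'=(pF_x+(1-p)F)y$ on $(0,\infty)$. It is non-zero for small $s>0$, so it never vanishes. The function $u_x:=1/F_x$ then satisfies
\begin{equation}\label{eq:ODE}
s\,u_x'=\big(1-(1-p)F\big)u_x-p,\qquad u_x(s)=1-ixs^p+o(s^p)\quad\text{as }s\downarrow0.
\end{equation}
The solutions of the associated homogeneous equation are the multiples of
\[
w(s):=s^p\exp\Big\{(1-p)\int_0^s\frac{1-F(r)}r\,\dd r\Big\},
\]
and $w(s)\sim s^p$ at $0$. Consequently, $u_0$ is the only solution of the equation in \eqref{eq:ODE} that is $1+o(s^p)$, so it is determined by $F$. In addition, $u_x=u_0-ixw$.

Put $z:=u_0/(iw)$, so that $u_x=iw\,(z-x)$. Since $u_x\ne0$ for every real $x$, the curve $z$ avoids the real line. Integrating $1/u_x$ against $\nu$, we obtain
\[
\int\frac{\nu(\dd x)}{z(s)-x}=i\,w(s)F(s),\qquad s>0 .
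\]
The curve $z$ is continuous, and $|z(s)|\to\infty$ as $s\downarrow0$. Its range therefore lies in one open half-plane and has accumulation points there. By analytic continuation, $F$ determines the Stieltjes transform of $\nu$ on this half-plane, and hence $\nu$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:skeleton}}\label{sec:end}

\begin{lemma}\label{lem:skeleton}
If $\xi$ satisfies \Cp, then its skeletons satisfy \emph{(A)} and \emph{(B)}, with $W=0$.
\end{lemma}

\begin{proof}
Only (B) for $p\ge1/2$ needs a proof, and then $Q=0$. Let $y\ge1$. The probability of a jump larger than $1/y$ before time $1/n$ is at most $\Lambda(|x|>1/y)/n$. When there is no such jump, $\xi_{1/n}=a_y/n+M$, where
\[
|a_y|\le|a|+\int_{1/y<|x|\le1}|x|\,\Lambda(\dd x),\qquad n\,\E|M|^2=\int_{|x|\le1/y}|x|^2\,\Lambda(\dd x).
\]
Since $1\wedge|y(a_y/n+M)|^2\le2y|a_y|/n+2y^2|M|^2$, we obtain
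\[
\Theta_n(y)\le\Lambda(|x|>1)+2y|a|+3\int_{|x|\le1}h(y|x|)\,\Lambda(\dd x).
\]
By \eqref{eq:hint}, dominated convergence applies in \eqref{eq:Fatou}, and $A_n\to I_p=\int\phi\,\dd\Lambda$. On the other hand, $0\le n\phi-\Phi_n\le1$, so $\liminf_n\int_{|x|>\delta}\Phi_n\,\dd\mu_n\ge\int_{|x|>\delta}\phi\,\dd\Lambda$. Subtracting, we get
\[
\lim_{\delta\downarrow0}\limsup_n\int_{|x|\le\delta}\Phi_n\,\dd\mu_n=0 .
\]
If $p=1/2$, Lemma \ref{lem:Phi} gives (B) with $\Sigma=0$. If $p>1/2$ and $|x|\le1$, then $\Phi_n(x)\ge(R-1)\vee(1\wedge R^{2p})$, so $R\le\epsilon+C_\epsilon\Phi_n(x)$ for every $\epsilon>0$. Hence $\lim_{\delta\downarrow0}\limsup_n\int_{|x|\le\delta}R\,\dd\mu_n=0$, which gives (B) with $\tau=0$ and $\nu=\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Sufficiency.} Assume (b). By Lemma \ref{lem:AB} and Theorem \ref{thm:tight}, \Cp\ holds and $(\mathbf S^{(n)})$ is tight. Take expectations in Proposition \ref{prop:fdd} and compare with \eqref{eq:cf}: the finite-dimensional distributions of $\mathbf S^{(n)}$ converge to those of \eqref{eq:limit}. This proves (a) and (c).

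\smallskip
\textit{Uniqueness of the parameters.} By Theorem \ref{thm:LI}, $W$ is the limit in probability of $t^{-p}(\hat\xi_t+t^pW)$ as $t\downarrow0$. So the law of the second coordinate determines the laws of $W$ and of $\hat\xi$. We conclude with Theorem \ref{thm:LI} and Proposition \ref{prop:ident}.

\smallskip
\textit{Necessity.} Assume (a) or (c). Then $(\hat S^{(n)}_n)$ is tight. By Theorem \ref{thm:tight}, $(S^{(n)}_n)$ is tight and $(A_n)$ is bounded. When $p\ge1/2$, define
\[
k_n(x):=|x|^2\log(n\wedge|x|^{-2})\ \text{ if }p=1/2,\qquad k_n(x):=|x|^\rho\ \text{ if }p>1/2,\qquad k:=\lim_nk_n .
\]
Let $\pi_n$ be the image of $nk_n(x)\ind{0<|x|\le1}\mu_n(\dd x)$ under $x\mapsto(|x|,x/|x|)$. By Lemma \ref{lem:Phi}, these measures on the compact set $[0,1]\times\Sp$ have bounded mass. For $p>1/2$, this also shows that $(n^pX^{(n)})$ is tight.

Every subsequence thus has a further subsequence along which (A) holds, $\pi_n$ converges to some $\pi$ if $p\geq1/2$, and $n^pX^{(n)}$ converges in law if $p>1/2$. On $(0,1)\times\Sp$, the measure $\pi$ is the image of $k\,\dd\Lambda$. Let $\tau:=\pi(\{0\}\times\cdot)$. For $\delta<1$ and continuous $f\ge0$ on $\Sp$, the portmanteau theorem gives
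\begin{equation}\label{eq:port}
\limsup_n\big|\pi_n(\mathbf 1_{[0,\delta]}\otimes f)-\tau(f)\big|\le\|f\|_\infty\int_{|x|\le\delta}k\,\dd\Lambda
\end{equation}
along this subsequence. The right-hand side tends to $0$ with $\delta$. So (B) holds along the subsequence, with $\Sigma=\int\omega\omega^\top\tau(\dd\omega)$ if $p=1/2$.

By the first two parts of the proof, the triplet of $\xi$ does not depend on the subsequence. Neither does $\Sigma$ if $p=1/2$, nor $(\nu,\sigma)$ and hence $\tau$ if $p>1/2$. It follows that (A) holds along the whole sequence. If $p>1/2$, so do \eqref{eq:port} and the convergence of $n^pX^{(n)}$. If $p=1/2$, so does \eqref{eq:port} for the functions $f(\omega)=(\theta\cdot\omega)^2$. This is (B).

\smallskip
\textit{All parameters occur.} When independent arrays are added, the conditional characteristic functions $\Pi_n$ are multiplied. By Proposition \ref{prop:fdd}, it therefore suffices to realise each parameter separately, the others being zero. For the triplet, use Lemma \ref{lem:skeleton}. For $\Sigma$, take $X^{(n)}=W/\sqrt{n\log n}$ with $W$ centred Gaussian with covariance $\Sigma$; condition (B) follows by dominated convergence. For $\nu$, take $X^{(n)}=n^{-p}Z_1$. Then $S^{(n)}_n\to0$ by the Marcinkiewicz-Zygmund law of large numbers, and (B) holds with $\sigma=0$. For $\sigma\ne0$ and large $n$, take
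\[
X^{(n)}=n^{-p/2}\big(\chi_n\omega-\E[\chi_n\omega]\big),
\]
where $\omega$ has law $\sigma/\sigma(\Sp)$ and $\chi_n$ is an independent Bernoulli variable with parameter $\sigma(\Sp)n^{-1/2}$. Then $n\E|X^{(n)}|^2=O(n^{1/2-p})$, so $S^{(n)}_n\to0$. Moreover, $n|X^{(n)}|^\rho$ is $O(n^{(1-\rho)/2})$ on $\{\chi_n=0\}$ and is equivalent to $n^{1/2}$ on $\{\chi_n=1\}$. So (B) holds with $\nu=\delta_0$ and $\tau=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skeleton}]
Part (i) follows from Lemma \ref{lem:skeleton} and Theorem \ref{thm:main}. For (ii), note that $\tilde X^{(n)}$ is the step of the skeleton of the symmetrised Lévy process, for which $\Theta$ is replaced by $2\Theta$. By \eqref{eq:Fatou}, $\liminf_n\tilde A_n\ge2I_p=\infty$. Now apply Lemma \ref{lem:spread} (ii), after covering a ball of radius $r$ by finitely many unit balls.
\end{proof}

\section{Applications}\label{sec:applications}

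We now consider a single real random walk $S$ with typical step $X$, and its reinforced version $\hat S$. Convergence of processes is in the Skorokhod topology.

\begin{corollary}
Let $p>1/2$, let $X$ be centred, and set $\ell(y):=\E[|X|^\rho;|X|\le y]$.
\begin{enumerate}
\item[\emph{(i)}] The sequence $(n^{-p}\hat S_n)$ is tight if and only if $\E|X|^\rho<\infty$. In that case $(n^{-p}\hat S_{\lfloor nt\rfloor})_{t\ge0}$ converges in law to $(t^p\sum_jL_jX_j)_{t\ge0}$, and the law of $\sum_jL_jX_j$ determines that of $X$.
\item[\emph{(ii)}] Suppose that $\ell$ is unbounded and slowly varying, and that $\E[X^\rho;0<X\le y]/\ell(y)\to w$ as $y\to\infty$. Let $a_n\to\infty$ satisfy $a_n^\rho\sim n\ell(a_n)$. Then $(a_n^{-1}\hat S_{\lfloor nt\rfloor})_{t\ge0}$ converges in law to $(t^pW_\sigma)_{t\ge0}$, where $\sigma=w\delta_1+(1-w)\delta_{-1}$.
\end{enumerate}
\end{corollary}

The scaling in (i) was obtained in \cite{BertoinScaling} under a moment of order larger than $\rho$. For symmetric $\rho$-stable steps, (ii) recovers the critical limit law of \cite{Businger}. However, (ii) does not require regularly varying tails. If $X$ is symmetric and $\P(|X|=2^k)=(2^\rho-1)2^{-k\rho}$ for $k\ge1$, then $X$ lies in no domain of attraction. Yet $\ell(y)\sim c\log y$, so $(n\log n)^{-p}\hat S_n$ has a non-degenerate stable limit.

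\begin{proof}
(i) Take $X^{(n)}=n^{-p}X$. By Theorem \ref{thm:tight}, tightness forces $\E[n\wedge|X|^\rho]$ to be bounded. Conversely, if $\E|X|^\rho<\infty$, we saw in the proof of Theorem \ref{thm:main} that (A) and (B) hold with $\xi=0$, $\sigma=0$ and $\nu$ the law of $X$. The last claim is Proposition \ref{prop:ident}.

(ii) Take $X^{(n)}=X/a_n$. Since $n^p/a_n\to0$ and $\ell$ is slowly varying, (B) holds with $\nu=\delta_0$ and $\tau=\sigma$. It remains to check (A) with $\xi=0$. For $\delta\in(0,1)$,
\[
\E[X^2;|X|\le y]\le y^{2-\rho}\big(\delta^{2-\rho}\ell(y)+\ell(y)-\ell(\delta y)\big),
\]
so the left-hand side is $o(y^{2-\rho}\ell(y))$. Given $\epsilon>0$, we have $\ell(2z)\le(1+\epsilon)\ell(z)$ for all large $z$. Hence, for large $y$,
\[
\E[|X|;|X|>y]\le\sum_{k\ge0}(2^ky)^{1-\rho}\big(\ell(2^{k+1}y)-\ell(2^ky)\big)\le\epsilon\,y^{1-\rho}\ell(y)\sum_{k\ge0}\big(2^{1-\rho}(1+\epsilon)\big)^k,
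\]
so the left-hand side is $o(y^{1-\rho}\ell(y))$. These two estimates give $n\,\E[h(|X|/a_n)]\to0$, and $S_n/a_n\to0$ in $L_1$ by \eqref{eq:L1}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:var}]
(i) Let $\G_r$ be generated by $(\epsilon_i,U_i)_{2\le i\le r}$, so that $\G_1$ is trivial. Let $E_{j,r}$ be the event that $r+1$ belongs to the family $j$. Then $N_j(r+1)=N_j(r)+\mathbf 1_{E_{j,r}}$, and
\[
\P(E_{j,r}\mid\G_r)=pN_j(r)/r+(1-p)\ind{j=r+1}.
\]
Thus each $N_j$ is a Markov chain with respect to $(\G_r)$, with steps in $\{0,1\}$. Two copies of this chain, started at the same time from ordered states, can be kept ordered: they cannot cross without meeting, and we let them move together once they meet.

Consider the martingale $M^j_r:=\E[f_j(\mathbf N_j)\mid\G_r]$. By the Markov property, $M^j_{r+1}$ is a function of $N_j(1),\dots,N_j(r+1)$. By the coupling and the monotonicity of $f_j$, this function is non-decreasing in its last argument. Therefore
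\[
M^j_{r+1}-M^j_r=\Delta_{j,r}\big(\mathbf 1_{E_{j,r}}-\P(E_{j,r}\mid\G_r)\big)
\]
for some $\G_r$-measurable $\Delta_{j,r}\ge0$. For $i\ne j$, the events $E_{i,r}$ and $E_{j,r}$ are disjoint. By orthogonality of martingale increments,
\[
\operatorname{Cov}\big(f_i(\mathbf N_i),f_j(\mathbf N_j)\big)=-\sum_{r=1}^{m-1}\E\big[\Delta_{i,r}\,\Delta_{j,r}\,\P(E_{i,r}\mid\G_r)\,\P(E_{j,r}\mid\G_r)\big]\le0,
\]
which proves (i).

(ii) Treating real and imaginary parts separately, we may assume that the $f_j$ are real, and also that $f_j(0)=0$. Let $s(y):=y_1+\dots+y_k$. Then $f_j$ is the difference of the functions $f_j+\ell s$ and $\ell s$. Both are non-decreasing in each variable and lie between $0$ and $2\ell s$. It remains to apply (i) to each of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} E. Baur and J. Bertoin. The fragmentation process of an infinite recursive tree and Ornstein-Uhlenbeck type processes. \emph{Electron. J. Probab.} 20 (2015).

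\bibitem{Bercu} B. Bercu. A martingale approach for the elephant random walk. \emph{J. Phys. A} 51 (2018), 015201.

\bibitem{BR} M. Bertenghi and A. Rosales-Ortiz. Joint invariance principles for random walks with positively and negatively reinforced steps. \emph{J. Stat. Phys.} 189 (2022).

\bibitem{BertoinNRLP} J. Bertoin. Noise reinforcement for Lévy processes. \emph{Ann. Inst. Henri Poincaré Probab. Stat.} 56 (2020), 2236--2252.

\bibitem{BertoinScaling} J. Bertoin. Scaling exponents of step-reinforced random walks. \emph{Probab. Theory Related Fields} 179 (2021), 295--315.

\bibitem{BertoinUniv} J. Bertoin. Universality of noise reinforced Brownian motions. In \emph{In and Out of Equilibrium 3}, Birkhäuser, 2021.

\bibitem{Businger} S. Businger. The shark random swim (Lévy flight with memory). \emph{J. Stat. Phys.} 172 (2018), 701--717.

\bibitem{Esseen} C.-G. Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 9 (1968), 290--308.

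\bibitem{GLR} H. Guérin, L. Laulin and K. Raschel. A fixed-point equation approach for the superdiffusive elephant random walk. arXiv:2308.14630.

\bibitem{HuDong} Z. Hu and L. Dong. A central limit theorem for unbalanced step-reinforced random walks. arXiv:2510.10898.

\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem{Kallenberg} O. Kallenberg. \emph{Foundations of Modern Probability}. Second edition, Springer, 2002.

\bibitem{Kursten} R. Kürsten. Random recursive trees and the elephant random walk. \emph{Phys. Rev. E} 93 (2016), 032111.

\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{PQ} Y. Peres and S. Qin. Transition probabilities of step-reinforced random walks. arXiv:2604.07227.

\bibitem{Qin} S. Qin. Recurrence and transience of multidimensional elephant random walks. arXiv:2309.09795.

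\bibitem{RO} A. Rosales-Ortiz. Noise reinforced Lévy processes: Lévy-Itô decomposition and applications. arXiv:2210.00564; \emph{Electron. J. Probab.} 28 (2023). Statements and numbering are quoted from the arXiv version.

\end{thebibliography}

\end{document}
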